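\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}[subsection]{Main Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\osp{\mathfrak{osp}}
\def\fsl{\mathfrak{sl}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ep{\epsilon}

\begin{document}
\title{Unitarity of the principal $\cW$-algebras of $F(4)$ and $\osp(2n|2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kac, M\"oseneder Frajria and Papi conjectured that the simple principal $\cW$-algebras of the Lie superalgebras $F(4)$ and $\osp(m|2)$, $m\geq 3$, are unitary at an infinite, bounded set of levels. We disprove the conjecture for $F(4)$, where only finitely many levels are unitary. We prove it for $\osp(2n|2)$, $n\geq 3$, where we construct a discrete series that contains all but finitely many of the unitary levels.
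\end{abstract}

\keywords{vertex algebra; $\cW$-algebra; unitarity; superconformal algebra; free field realization}
\maketitle

\section{Introduction}

The $\cW$-algebras of Lie superalgebras include the superconformal algebras and many of their higher spin extensions. Each depends on a level $k$, and a basic question, for physics as well as for representation theory, is at which levels the simple quotient is unitary. The model answer is the one for the $N=1$ algebra: a half-line of central charges together with a discrete series \cite{FQS,Sa}. The unitary levels of minimal $\cW$-algebras were classified in \cite{KMP2}. For the $\cW_3$-algebra, unitarity at all $c\geq 2$ was deduced from a free field realization in \cite{CTW}.

Recently, Kac, M\"oseneder Frajria and Papi \cite{KMP3} extended the free field method to the principal $\cW$-algebras of all simple Lie algebras, and of $\osp(1|2n)$ and $\osp(2|2n)$. They showed that their argument covers no other Lie superalgebra, and they formulated a conjecture that says which $\cW$-algebras have infinitely many unitary levels \cite[Section 8]{KMP3}. Parts (d) and (e) of this conjecture predict that the set of unitary levels is infinite and bounded for the principal $\cW$-algebras of $\osp(m|2)$, $m\geq 3$, and of $F(4)$. They establish that the set is infinite for $m=3,4$, and they list $m\geq 5$ and $F(4)$ as open. For $m=3$ the algebra is the extended superconformal algebra $\mathcal{SW}(3/2,2)$, whose discrete series were found by Gepner and Noyvert \cite{GN}.

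In this paper we settle the case of $F(4)$ and the case of all even $m\geq 6$. It is natural to treat them together. In both, the relevant Dynkin diagram is a triangle of odd roots with a tail of even roots, and the triangle is the diagram of $D(2,1;a)$, with $a=2$ and $a=1$ respectively. The principal $\cW$-algebra of $D(2,1;a)$ is known from \cite{FS,No} to be closely related to the diagonal cosets of $\fsl_2$. The answer turns out to depend on whether the triangle has a reflection symmetry.

\subsection{Results}
Let $\cW_k(\fg)$ denote the simple quotient of the principal $\cW$-algebra of $\fg$ at a noncritical level $k\in\CC$. We normalize the invariant form so that the long roots of $\mathfrak{so}_7\subseteq F(4)$ and the roots of $\mathfrak{so}_{2n}\subseteq\osp(2n|2)$ have square length $2$. Our first result is proven in Theorem \ref{thm:F4}.

\begin{main}
There are only finitely many $k\in\CC$ for which $\cW_k(F(4))$ is unitary. In particular, the conjecture of \cite{KMP3} is false for $F(4)$.
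\end{main}

Here all conjugate linear involutions of the simple quotient are allowed, and not just those that come from $F(4)$. The second result combines Theorems \ref{thm:series} and \ref{thm:osp}.

\begin{main}
For $n\geq 3$, the vertex superalgebra $\cW_k(\osp(2n|2))$ is unitary at
\[
k=-(2n-4)-\frac{2}{p},\qquad p=2,3,4,\dots,
\]
and at only finitely many other levels. In particular, its set of unitary levels is infinite and bounded, as conjectured in \cite{KMP3}.
\end{main}

We do not determine the finite sets that occur in these statements, and we do not treat odd $m$.

In both cases there is an $N=1$ subalgebra, which confines almost all unitary levels to one sequence converging to the critical level. For $\osp(2n|2)$ we map the $\cW$-algebra to an $N=2$ minimal model tensored with free fields. This combines the free field method of \cite{CTW,KMP3} with parabolic induction of $\cW$-algebras, as developed for Lie algebras in \cite{G2}. For $F(4)$ we pass to the critical level, where the leading terms of the relevant fields are $\mathrm{SO}_3$-invariants in free fields. This adapts the technique of studying cosets through their orbifold limits \cite{CL1}, which was applied to the diagonal $\fsl_2$ coset in \cite[Section 4]{CFL}. We find that the generators of weights $3/2$ and $7/2$ have norms of opposite sign for the split real form. We then show that no other real form changes the relative sign.

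\section{Background}

All our vertex superalgebras are graded, $V=\bigoplus_{\Delta\in\frac12\mathbb Z_{\geq 0}}V[\Delta]$, with finite-dimensional weight spaces and $V[0]=\CC 1$. The parity $|v|\in\{0,1\}$ of $v\in V[\Delta]$ is $2\Delta$ modulo $2$. We write $vv'$ for $v_{(-1)}v'$, and we define a bilinear form on $V[\Delta]$ by
\[
v_{(2\Delta-1)}v'=B(v,v')\,1 .
\]
Any homomorphism that preserves the grading also preserves $B$.

\subsection{Unitary vertex superalgebras}
Suppose that the grading comes from a conformal vector $L$ with $L_1V[1]=0$. Let $\phi$ be a conjugate linear involution of $V$ fixing $L$, and set
\[
g(v)=e^{-\pi i(\Delta+|v|/2)}\phi(v),\qquad v\in V[\Delta].
\]
We need the following facts from \cite{KMP1}; see also \cite[Sections 2 and 3]{KMP3}. There is a unique $\phi$-invariant Hermitian form with $(1,1)=1$, and its radical is the maximal proper ideal. The positive weight part of $V$ is the direct sum of the spaces $\partial^j\ker(L_1|_{V[\Delta]})$ with $j\geq 0$ and $\Delta>0$. For quasi-primary $q$ one has $(q,q)=B(g(q),q)$, and the form is positive semidefinite if and only if $(q,q)\geq 0$ for all such $q$. A simple $V$ is called \emph{unitary} if the form is positive definite for some $\phi$. Tensor products of unitary algebras are unitary.

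For a quadratic space $E$, let $\cH^\kappa(E)$ and $F(E)$ be the Heisenberg and free fermion algebras, with
\[
v(z)v'(w)\sim\kappa(v|v')(z-w)^{-2},\qquad \Phi_v(z)\Phi_{v'}(w)\sim(v|v')(z-w)^{-1}.
\]
If $E$ has a positive definite real form and $\kappa<0$, then both are unitary, with $\phi(v)=v$ and $\phi(\Phi_v)=-\Phi_v$ for real $v$.

The next lemma plays the role of \cite[Theorem 1.1]{KMP3}. It does not require the conformal vectors to match.

\begin{lemma}\label{lem:pos}
Let $V'$ be simple and unitary with respect to $\phi'$. Then $B(g(v),v)>0$ for every nonzero homogeneous $v\in V'$. Consequently, if $(V,L,\phi)$ is as above and there is a graded homomorphism $V\to V'$ that intertwines $\phi$ and $\phi'$, then the simple quotient of $V$ is unitary.
\end{lemma}

\begin{proof}
Write $v=\sum_j\partial^jq_j$, with $q_j$ quasi-primary of weight $\Delta_j>0$. Quasi-primary fields of different weights have zero two-point function, and $g\partial=-\partial g$. Differentiating the two-point functions gives
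\[
B(g(v),v)=\sum_j 2\Delta_j(2\Delta_j+1)\cdots(2\Delta_j+2j-1)\,(q_j,q_j)>0 .
\]
For the second claim, apply this to the images of the quasi-primary vectors of $V$.
\end{proof}

\subsection{Root data}
From now on $\fg$ is $F(4)$ or $\osp(2n|2)$ with $n\geq 3$. We identify the Cartan subalgebra $\fh$ with its dual. It has an orthogonal basis $\delta,\ep_1,\ep_2,\dots$ with $(\ep_j|\ep_j)=1$. We use simple roots $\beta_1,\beta_2,\beta_3$, which are odd and isotropic, and $\alpha_j$, which are even. Define $x,\rho\in\fh$ by
\[
(x|\beta_i)=\tfrac12,\qquad(\rho|\beta_i)=0,\qquad(x|\alpha_j)=(\rho|\alpha_j)=1 ,
\]
and put $a_1=(\beta_2|\beta_3)$, $a_2=(\beta_3|\beta_1)$, $a_3=(\beta_1|\beta_2)$.

For $\osp(2n|2)$ we have $(\delta|\delta)=-1$, $h^\vee=2n-4$, and
\begin{gather*}
\beta_1=\delta-\ep_n,\quad\beta_2=\delta+\ep_n,\quad\beta_3=\ep_{n-1}-\delta,\quad\alpha_j=\ep_j-\ep_{j+1}\ \ (1\leq j\leq n-2),\\
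x=\sum_{j<n}(n-j)\ep_j-\tfrac12\delta,\qquad\rho=\sum_{j<n}(n-1-j)\ep_j,\qquad(a_1,a_2,a_3)=(1,1,-2).
\end{gather*}
For $F(4)$ we have $(\delta|\delta)=-3$, $h^\vee=3$, one even simple root $\alpha=\ep_2-\ep_3$, and
\begin{gather*}
2\beta_1=\delta+\ep_1-\ep_2-\ep_3,\quad 2\beta_2=\delta-\ep_1+\ep_2+\ep_3,\quad 2\beta_3=-\delta+\ep_1-\ep_2+\ep_3,\\
x=3\ep_1+2\ep_2+\ep_3-\tfrac13\delta,\qquad\rho=\ep_1+\ep_2,\qquad(a_1,a_2,a_3)=(\tfrac12,1,-\tfrac32).
\end{gather*}
In both cases $a_1+a_2+a_3=0$, and $\beta_1,\beta_2$ are orthogonal to all $\alpha_j$. Let $\fh_0$ be the span of the $\beta_i$. Their Gram determinant is
\[
d=2a_1a_2a_3<0 .
\]
The roots $\gamma_1=\beta_2+\beta_3$, $\gamma_2=\beta_3+\beta_1$, $\gamma_3=\beta_1+\beta_2$ form an orthogonal basis of $\fh_0$, with $(\gamma_i|\gamma_i)=2a_i$.

\subsection{Principal $\cW$-algebras and screening operators}
Put $\kappa=k+h^\vee\neq 0$. We write $\cW^\kappa$ for the universal principal $\cW$-algebra \cite{KRW} and $\cW_\kappa$ for its simple quotient. The principal nilpotent $f$ pairs nontrivially with $[e_{\beta_i},e_{\beta_j}]$ exactly when $i\neq j$. After rescaling the three root vectors $e_{\beta_i}$, the neutral fermions of the reduction are therefore $\Phi_i=\Phi_{\beta_i}\in F(\fh_0)$. Let $\Phi^i$ be the dual basis, so that $\Phi_i(z)\Phi^j(w)\sim\delta_{ij}(z-w)^{-1}$. Set
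\[
\cV^\kappa=\cH^\kappa(\fh)\otimes F(\fh_0),\qquad
Q_{\beta_i}=\operatorname{Res}_z\Phi_i(z)e^{-\beta_i}(z),\qquad Q_{\alpha_j}=\operatorname{Res}_ze^{-\alpha_j}(z).
\]
Here $e^\mu(z)$ is the vertex operator with $v(z)e^\mu(w)\sim(v|\mu)e^\mu(w)(z-w)^{-1}$ and $\partial e^\mu=\kappa^{-1}\mu e^\mu$. The Fock basis identifies the underlying spaces of all $\cV^\kappa$. All products are polynomial in $\kappa$, so $\cV^0$ makes sense as well. We use the following results.

\begin{enumerate}
\item[(W1)] $\cW^\kappa$ is freely generated, with one generator of weight $j+1$ for each summand of spin $j$ in $\fg$ under the principal $\fsl_2$ \cite{KW}. For $F(4)$ the weights are
\[
\tfrac32,\ 2,\ 2,\ \tfrac72,\ 4,\ \tfrac92,\ 6 .
\]
For $\osp(2n|2)$ they are $\frac32$, $2$, $n-\frac12$, $n$, $n+\frac12$ and $2,4,\dots,2n-2$.

\item[(W2)] The Miura map $\cW^\kappa\to\cV^\kappa$ is injective for every $\kappa$ \cite{N}, and the generators can be chosen with images polynomial in $\kappa$ \cite{KW}. We identify $\cW^\kappa$ with its image. Let $\{v_j\},\{v^j\}$ be dual bases of $\fh$, and let $L^F$ be the conformal vector of $F(\fh_0)$. The conformal vector of $\cW^\kappa$ and its central charge are
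\begin{equation}\label{eq:L}
L=\frac1{2\kappa}\sum_jv_jv^j+\partial\Big(x-\frac\rho\kappa\Big)+L^F,\qquad
c=\dim\fh+\frac32-\frac{12}\kappa(\kappa x-\rho|\kappa x-\rho).
\end{equation}

\item[(W3)] For generic $\kappa$, $\cW^\kappa$ is the joint kernel of all $Q_{\beta_i}$ and $Q_{\alpha_j}$ \cite{G1}.

\item[(W4)] For generic $\kappa$, $\cW^\kappa$ is simple \cite[Section 3]{CL2}.
\end{enumerate}

Statements (W1)--(W3) also hold for the subdiagrams $\{\beta_1,\beta_2,\beta_3\}$, $\{\beta_1,\beta_2\}$ and $\{\alpha_j\}$, whose Lie superalgebras are $D(2,1;a)$, $\fsl(2|1)$ and $\fsl_2$.

By (W2), the map $\kappa\mapsto\cW^\kappa[\Delta]$ is a morphism from $\CC^\times$ to a Grassmannian. Hence a closed condition on $\cW^\kappa[\Delta]$ that holds generically holds for all $\kappa\neq 0$. We refer to this as \emph{continuity}. By (W3) the morphism is defined over $\RR$. Thus for real $\kappa$, complex conjugation in the real span of the roots induces an involution $\sigma$ of $\cV^\kappa$ that preserves $\cW^\kappa$ and fixes $L$.

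We say \emph{almost all} for all but finitely many. The Gram determinant of each weight space is a rational function of $\kappa$, and it is nonzero by (W4). So $\cW^\kappa[\Delta]=\cW_\kappa[\Delta]$ for each fixed $\Delta$ and almost all $\kappa$.

\subsection{Symbols}
The \emph{symbol} $\bar v$ of $v\in\cV^\kappa$ is obtained by deleting all Fock monomials that contain a derivative. It is the class of $v$ in Zhu's Poisson superalgebra $\cV^\kappa/C_2(\cV^\kappa)=S(\fh)\otimes\Lambda(\fh_0)$. The product and bracket of this algebra are induced by the $(-1)$st and $0$th products. The subalgebra $S(\fh)$ is Poisson central, and $\{\Phi_v,\Phi_{v'}\}=(v|v')$. The \emph{body} of $v$ is the component of $\bar v$ in $S(\fh)$.

Put $\Omega=\Phi_1\Phi_2\Phi_3$. We regard a triple $X=(X_1,X_2,X_3)\in S(\fh)^3$ as the $\fh_0$-valued polynomial with $(X|\beta_i)=X_i$. With sums over cyclic permutations of $1,2,3$, set
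\[
\Phi_X=\sum X_1\Phi^1,\qquad\Omega_X=\sum X_1\Phi_2\Phi_3,\qquad X\cdot X'=\sum\frac{(X_2+X_3)(X'_2+X'_3)}{2a_1}.
\]
Every odd symbol has the form $\Phi_X+y\Omega$, and every even symbol has the form $h+\Omega_Y$, with $y,h\in S(\fh)$. One has
\begin{equation}\label{eq:bracket}
\{\Phi_X+y\Omega,\ \Phi_{X'}+y'\Omega\}=X\cdot X'+\Omega_{y'X+yX'},\qquad\Omega_Y\Phi_X=(Y\cdot X)\,\Omega .
\end{equation}
For $h,h'\in S(\fh)$, let $\langle h,h'\rangle$ be the biderivation that extends the form on $\fh$.

\begin{lemma}\label{lem:one}
If $v,v'\in\cV^\kappa$ are even, with symbols $h+\Omega_Y$ and $h'+\Omega_{Y'}$, then the body of $v_{(1)}v'$ is
\[
\kappa\langle h,h'\rangle-d\;Y\cdot Y' .
\]
\end{lemma}

\begin{proof}
Apply Wick's theorem. A term contributes to the body only if all fermions and all differentiated fields are contracted. Its contractions must also produce a pole of order exactly two, since the Taylor expansion of a higher pole introduces derivatives. There are two possibilities. One is a single contraction of undifferentiated bosons, which gives $\kappa\langle h,h'\rangle$. The other is two contractions of undifferentiated fermions. In an orthonormal basis $\psi_i$ we have $\Omega=\sqrt d\,\psi_1\psi_2\psi_3$ and $B(\psi_1\psi_2,\psi_1\psi_2)=-1$, so this gives $-d\;Y\cdot Y'$.
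\end{proof}

\section{The $N=1$ superconformal subalgebra}

Put $H_j=\beta_j\Phi^j+\kappa\,\partial\Phi^j$. Omitting the highest weight vector of the target Fock module, Wick's theorem gives
\[
Q_{\beta_1}H_j=(\beta_1|\beta_j)\,\Phi_1\Phi^j,\qquad Q_{\beta_1}\Omega=\Phi_1(a_2\Phi_2-a_3\Phi_3).
\]
Since $\Phi_1=a_3\Phi^2+a_2\Phi^3$, and similarly for $\Phi_2$ and $\Phi_3$, we get
\[
Q_{\beta_1}\Big(\sum_jm_jH_j+\lambda\Omega\Big)=\Big(\frac{m_2-m_3}2-a_1\lambda\Big)\,\Phi_1(a_3\Phi^2-a_2\Phi^3).
\]
The same holds after cyclic permutation. As $a_1+a_2+a_3=0$, the fields
\begin{equation}\label{eq:GH}
G=\Omega-2a_2H_1+2a_1H_2,\qquad H=H_1+H_2+H_3
\end{equation}
are annihilated by all three $Q_{\beta_i}$. Their symbols are $\Phi_A+\Omega$ and $\Phi_K$, where
\[
A=(-2a_2\beta_1,\ 2a_1\beta_2,\ 0),\qquad K=(\beta_1,\beta_2,\beta_3),\qquad A\cdot A=-\frac{2a_1a_2}{a_3}\gamma_3^2 .
\]
The only bosons in $G$ are $\beta_1$ and $\beta_2$, so $G$ is also annihilated by the $Q_{\alpha_j}$. By (W1), (W3) and continuity, $G$ spans $\cW^\kappa[3/2]$. We set
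\[
T=\tfrac12G_{(0)}G,\qquad t=1+\frac{2\kappa}{a_3}.
\]

\begin{lemma}\label{lem:NS}
We have $B(G,G)=-d(2t-1)(2-t)$. For $t\neq 0$, the fields $\hat G=G/\sqrt{-dt}$ and $\hat T=T/(-dt)$ satisfy the $N=1$ superconformal relations with central charge
\[
c_1=\frac{15}2-3t-\frac3t .
\]
\end{lemma}

\begin{proof}
The term $\Omega$, the terms $\beta_j\Phi^j$, and the terms $\partial\Phi^j$ contribute $-d$, $-4a_1a_2\kappa$ and $16a_1a_2\kappa^2/a_3$ to $B(G,G)$. This gives the first formula.

Since $\cW^\kappa[1/2]=\cW^\kappa[1]=0$, we have $G_{(1)}G=T_{(2)}G=0$, and $T_{(1)}G=\frac32\nu G$ for some scalar $\nu$. The Jacobi identity and skew-symmetry give
\[
T_{(0)}G=2G_{(0)}T=-2T_{(0)}G+2\partial(T_{(1)}G),
\]
so $T_{(0)}G=\nu\,\partial G$. It follows that $T_{(1)}T=2\nu T$. For $\nu\neq 0$, it also follows that $G/\sqrt\nu$ and $T/\nu$ satisfy the $N=1$ relations with central charge $3B(G,G)/2\nu$.

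By \eqref{eq:bracket}, $\bar T=\frac12A\cdot A+\Omega_A$. Lemma \ref{lem:one} shows that the body of $T_{(1)}T$ is $-(4a_1a_2\kappa+d)A\cdot A$. Hence $\nu=-dt$.
\end{proof}

\begin{thm}\label{thm:series}
With finitely many exceptions, every $\kappa$ for which $\cW_\kappa$ is unitary has the form $\kappa=a_3/p$ for an integer $p\geq 2$.
\end{thm}

\begin{proof}
We discard the values $t=0,\frac12,2$. Then $c_1\neq 0$, and $G$ is nonzero in $\cW_\kappa$. Suppose that $\cW_\kappa$ is unitary with respect to $\phi$. Then $c$ is real and nonnegative. The involution $\phi$ preserves $\CC G$, and the $N=1$ relations force $\phi(\hat G)=\pm\hat G$ and $\phi(\hat T)=\hat T$. Lemma \ref{lem:pos}, applied to the subalgebra generated by $G$, shows that the $N=1$ vacuum module of central charge $c_1$ is unitary. Positivity of the norms of $\hat T$ and $\hat G$ fixes the sign to be $+$. By \cite{FQS,Sa},
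\[
c_1\in\big[\tfrac32,\infty\big)\qquad\text{or}\qquad c_1=\frac32-\frac{12}{p(p+2)},\quad p\geq 2 .
\]

Suppose that $\kappa$ is not real. Reality of $c_1$ gives $|1+2\kappa/a_3|=1$, and reality of $c$ gives $|\kappa|^2=(\rho|\rho)/(x|x)>0$. These are two distinct circles, so they meet in at most two points.

Suppose that $\kappa$ is real. Since $t\neq 1$, we have $t<0$, or $t=p/(p+2)$, or $t=(p+2)/p$. In terms of $\kappa$, these cases read
\[
\kappa>\frac{|a_3|}2,\qquad\kappa=\frac{|a_3|}{p+2},\qquad\kappa=\frac{a_3}p .
\]
In the first case $c<0$. Indeed, for $F(4)$ we have $\kappa>\frac34$ and $c=-(8\kappa-3)(41\kappa-16)/2\kappa$. For $\osp(2n|2)$ we have $\kappa>1$ and
\[
(\kappa x-\rho|\kappa x-\rho)=\sum_{j=1}^{n-1}(j\kappa-j+1)^2-\frac{\kappa^2}4\geq\Big(n-\frac54\Big)\kappa^2,
\]
so $c\leq\frac{35}2-11n$. In the second case $c\to-\infty$ as $p\to\infty$, because $(\rho|\rho)>0$. Only the third case can occur infinitely often.
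\end{proof}

\section{The discrete series for $\osp(2n|2)$}

\begin{thm}\label{thm:osp}
Let $\fg=\osp(2n|2)$ with $n\geq 3$. Then $\cW_\kappa$ is unitary for $\kappa=-2/p$ and every integer $p\geq 2$.
\end{thm}

\begin{proof}
Let $E$ be the span of $\beta_1,\beta_2$, and let $E'$ be the span of $\ep_1,\dots,\ep_{n-1}$. We have orthogonal decompositions $\fh=E\oplus E'$ and $\fh_0=E\oplus\CC\ep_{n-1}$.

Let $\cN^\kappa\subseteq\cH^\kappa(E)\otimes F(E)$ be the Miura image of the principal $\cW$-algebra of $\fsl(2|1)$. It is the universal $N=2$ superconformal algebra \cite{KRW}, and generically it is the joint kernel of $Q_{\beta_1}$ and $Q_{\beta_2}$. By (W3) and continuity,
\begin{equation}\label{eq:levi}
\cW^\kappa\subseteq\cN^\kappa\otimes\cH^\kappa(E')\otimes F(\CC\ep_{n-1})\qquad\text{for all }\kappa\neq 0 .
\end{equation}
The following fields are annihilated by $Q_{\beta_1}$ and $Q_{\beta_2}$, and they generate $\cN^\kappa$:
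\[
J=\frac{\beta_1-\beta_2-\Phi_1\Phi_2}{a_3},\qquad G^+=\beta_1\Phi_2+\kappa\,\partial\Phi_2,\qquad G^-=\beta_2\Phi_1+\kappa\,\partial\Phi_1 .
\]
Wick's theorem gives
\begin{gather*}
J_{(0)}G^\pm=\pm G^\pm,\qquad B(J,J)=1-\frac{2\kappa}{a_3},\\
G^+_{(1)}G^-=\kappa a_3^2\,J,\qquad B(G^+,G^-)=\kappa a_3^2\,B(J,J).
\end{gather*}
Now let $\kappa=-2/p$, and recall that $a_3=-2$. Then $J$ and $\hat G^\pm=\pm\frac12\sqrt p\,G^\pm$ are the standard $N=2$ generators, with central charge $3(1-2/p)$.

The reflection $\ep_n\mapsto-\ep_n$ of $\fh$ and of $\fh_0$ induces an automorphism $\tau$ of $\cV^\kappa$. It fixes $L$, interchanges $Q_{\beta_1}$ and $Q_{\beta_2}$, and fixes the other screening operators. By continuity it preserves $\cW^\kappa$. Let $\phi$ be the product of $\sigma$, $\tau$ and the parity involution. It preserves $\cW^\kappa$ and each of the three factors in \eqref{eq:levi}, and
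\[
\phi(J)=-J,\qquad\phi(\hat G^\pm)=\hat G^\mp,\qquad\phi(\ep_j)=\ep_j\ \ (j<n),\qquad\phi(\Phi_{\ep_{n-1}})=-\Phi_{\ep_{n-1}} .
\]
On $\cN^\kappa$ this is the standard involution, for which $J_m^\dagger=J_{-m}$ and $(\hat G^+_r)^\dagger=\hat G^-_{-r}$. The simple quotient $\cN_\kappa$ is therefore a unitary $N=2$ minimal model \cite{DPYZ}. Since $\kappa<0$, the other two factors are unitary as well. Now apply Lemma \ref{lem:pos} to the homomorphism $\cW^\kappa\to\cN_\kappa\otimes\cH^\kappa(E')\otimes F(\CC\ep_{n-1})$.
\end{proof}

\section{The exceptional case $F(4)$}

In this section $\fg=F(4)$, so $d=-\frac32$. We write
\[
u=\ep_1+\ep_2,\qquad\gamma_1=\ep_3,\qquad\gamma_2=\ep_1-\ep_2,\qquad\gamma_3=\delta .
\]
Then $u=\rho$ spans $\fh_0^\perp$. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in $\ep_1^2,\ep_2^2,\ep_3^2$. The polynomial identities that we need are collected in Appendix \ref{app}.

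Let $\cO$ be the localization of $\RR[\kappa]$ at $\kappa=0$. By (W1), the weight spaces $\cW^\kappa[3/2]$, $\cW^\kappa[5/2]$ and $\cW^\kappa[7/2]$ have dimensions $1$, $1$ and $4$. Hence over $\RR(\kappa)$ there is a nonzero $\xi\in\cW^\kappa[7/2]$ with
\begin{equation}\label{eq:xi}
L_1\xi=L_2\xi=T_{(3)}\xi=0 .
\end{equation}
We scale $\xi$ so that its coefficients in the Fock basis lie in $\cO$ and do not all vanish at $\kappa=0$. It specializes to an element of $\cW^\kappa$ for almost all $\kappa$. Note also that
\begin{equation}\label{eq:xi2}
T_{(2)}\xi=0 .
\end{equation}
Indeed, $T_{(2)}\xi$ is a multiple of $\partial G$, the operator $T_{(2)}$ commutes with $L_1$, and $L_1\partial G=3G$.

\begin{thm}\label{thm:F4}
For $\fg=F(4)$, the algebra $\cW_\kappa$ is unitary for only finitely many $\kappa$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:series}, it suffices to exclude all negative $\kappa$ that are sufficiently close to $0$. We use Propositions \ref{prop:sign} and \ref{prop:aut}, which are proven below. For such $\kappa$, the algebras $\cW^\kappa$ and $\cW_\kappa$ agree in weights at most $10$. By Lemma \ref{lem:NS} and Proposition \ref{prop:sign}, the solutions of \eqref{eq:xi} form the line $\CC\xi$, and
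\[
B(G,G)>0,\qquad B(\xi,\xi)<0 .
\]

Suppose that $\cW_\kappa$ is unitary with respect to $\phi$. Then $\theta=\phi\sigma$ is a linear automorphism of $\cW_\kappa$ that fixes $L$ and preserves $B$. So $\theta(G)=\pm G$. Hence $\theta(T)=T$, and therefore $\theta(\xi)=\pm\xi$.

Both $G$ and $\xi$ are quasi-primary and fixed by $\sigma$, and $g=\phi$ in weights $3/2$ and $7/2$. Thus $B(\theta G,G)$ and $B(\theta\xi,\xi)$ are both positive. This forces $\theta(G)=G$ and $\theta(\xi)=-\xi$, contradicting Proposition \ref{prop:aut}.
\end{proof}

\subsection{Fields of weight $7/2$}
Let $\cC$ be the joint kernel of the $Q_{\beta_i}$ in $\cH^\kappa(\fh_0)\otimes F(\fh_0)$, for generic $\kappa$. It is the principal $\cW$-algebra of $D(2,1;2)$, which is freely generated in weights $\frac32,\frac32,2,2,2,\frac52$. By (W3),
\[
\cW^\kappa\subseteq\cH^\kappa(\CC u)\otimes\cC .
\]
Besides $G$, $H$ and $T$, the algebra $\cC$ contains
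\[
S=G_{(0)}H,\qquad P=H_{(0)}H,\qquad U=T_{(0)}H .
\]
By \eqref{eq:bracket} and \eqref{eq:U}, the symbols of these fields are
\[
\bar S=A\cdot K+\Omega_K,\qquad\bar P=K\cdot K,\qquad\bar U=3\Phi_N,\qquad N=\big(\beta_1\gamma_1,\ \tfrac12\beta_2\gamma_2,\ -\tfrac13\beta_3\delta\big).
\]
By Appendix \ref{app}, the bodies of $T,S,P$ form a basis of the span of $\gamma_1^2,\gamma_2^2,\delta^2$, and $A,K,N$ are linearly independent over $S(\fh)$. Since $\partial$ is injective in positive weight, each of the lists
\begin{equation}\label{eq:basis}
\begin{split}
&G,\ H;\qquad\partial G,\ \partial H,\ U;\\
&\partial^2G,\ \partial^2H,\ \partial U,\ TG,\ SG,\ PG,\ TH,\ SH,\ PH
\end{split}
\end{equation}
is linearly independent for every $\kappa$, including $\kappa=0$. By counting dimensions, these lists are bases of $\cC[3/2]$, $\cC[5/2]$ and $\cC[7/2]$. Also $\cC[1/2]=0$. Therefore
\begin{equation}\label{eq:expand}
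\xi=b+u\,b_1+u^2\,b_2+(\partial u)\,b_3,\qquad b\in\cC[7/2],\quad b_1\in\cC[5/2],\quad b_2,b_3\in\cC[3/2].
\end{equation}
Independence at $\kappa=0$ implies that the coefficients of $b,b_1,b_2,b_3$ in the bases \eqref{eq:basis} lie in $\cO$.

\begin{lemma}\label{lem:symbol}
There are $\eta,r,r',r''\in\cO$ such that $\bar\xi=\Phi_X+y\Omega$, with
\[
X=\eta X^*+(re_1+r'\delta^2)A,\qquad y=re_1+r''\delta^2,
\]
where $X^*=(u^2+\delta^2-\gamma_1^2)K+\gamma_2^2A+6uN$. Moreover $b_2=\eta H+\frac r2G$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the span of $u^2,\gamma_1^2,\gamma_2^2,\delta^2$. By \eqref{eq:expand}, \eqref{eq:basis} and \eqref{eq:bracket},
\[
X=f_1K+f_2A+\zeta\,uN,\qquad f_1,f_2,y\in\mathcal Q,
\]
with $\zeta$ a scalar. The coefficient of $u^2$ in $f_1$ is the coefficient of $H$ in $b_2$. The coefficients of $u^2$ in $f_2$ and in $y$ both equal the coefficient of $G$ in $b_2$.

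For generic $\kappa$, the kernel of $Q_\alpha$ is generated by the fermions, the bosons orthogonal to $\alpha$, and a Virasoro field whose symbol is proportional to $\alpha^2$. So $X_1,X_2,X_3$ and $y$ are invariant under the reflection $s_\alpha$ of $S(\fh)$, which interchanges $\ep_2$ and $\ep_3$. The invariants in $\mathcal Q$ are spanned by $\delta^2$ and $e_1=\gamma_1^2+\frac12(u^2+\gamma_2^2)$.

Now $X_3=\beta_3(f_1-\frac13\zeta u\delta)$, and $s_\alpha\beta_3=\frac12(u-\delta-\gamma_1)$. Hence $f_1-\frac13\zeta u\delta$ vanishes on the hyperplane $\gamma_1=u-\delta$. This forces it to equal $\eta\big((u-\delta)^2-\gamma_1^2\big)$ for some $\eta$, so
\[
X-\eta X^*=(f_2-\eta\gamma_2^2)A .
\]
The polynomials $A_2=\beta_2$ and $X^*_2=\beta_2(\delta^2-e_1+6\ep_1^2)$ are $s_\alpha$-invariant. Thus $f_2-\eta\gamma_2^2$ is invariant, and the lemma follows.
\end{proof}

\subsection{The limit at the critical level}

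\begin{prop}\label{prop:sign}
We have $\eta(0)\neq 0$, and
\[
B(\xi,\xi)=C\kappa+O(\kappa^2)\qquad\text{with }C>0 .
\]
For almost all $\kappa$, the solutions of \eqref{eq:xi} in $\cW^\kappa[7/2]$ form a line.
\end{prop}

\begin{proof}
In Steps 1--3 all fields are specialized to $\kappa=0$. The bosons are then central, so $\cV^0$ is graded as a vertex algebra by the number of bosons from $\fh_0$. We write $v^{[j]}$ for the component of degree $j$. From \eqref{eq:GH} we get $G^{[0]}=\Omega$ and $H=H^{[1]}=\sum_i\beta_i\Phi^i$. Hence
\[
T^{[0]}=\tfrac12\Omega_{(0)}\Omega=-dL^F,\qquad U^{[0]}=0,\qquad U^{[1]}=-d\sum_i\beta_i\,\partial\Phi^i .
\]

\smallskip\noindent\emph{Step 1: $b$ determines $b_1,b_2,b_3$.}
For $v\in\fh$, formula \eqref{eq:L} gives
\[
[L_m,v_{(j)}]=-j\,v_{(m+j)}-m(m+1)(\kappa x-\rho|v)\,\delta_{m+j,0}.
\]
So $L_1$ and $L_2$ are regular at $\kappa=0$. There they preserve the degree, because $\rho\perp\fh_0$, and they satisfy
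\[
L_1u=4,\qquad L_1(u^2)=8u,\qquad L_1\partial u=2u,\qquad L_2(u^2)=0,\qquad L_2\partial u=12 .
\]
The equations $L_1\xi=L_2\xi=0$ now yield
\begin{equation}\label{eq:bi}
4b_1=-L_1b,\qquad 12b_3=-L_2b,\qquad 8b_2=-L_1b_1-2b_3 .
\end{equation}
In particular $b\neq 0$. Moreover, $b^{[j]}=0$ implies $b_i^{[j]}=0$ for $i=1,2,3$.

\smallskip\noindent\emph{Step 2: $b^{[0]}=0$.}
By \eqref{eq:xi} and \eqref{eq:xi2} we have $T_{(2)}b=T_{(3)}b=0$, so $L_1^Fb^{[0]}=L_2^Fb^{[0]}=0$. Among the nine basis vectors of $\cC[7/2]$, only $\partial^2G$ and $TG$ have a component of degree $0$. These components are $(L_{-1}^F)^2\Omega$ and $-dL_{-2}^F\Omega$. The vector $\Omega$ is $L^F$-primary of weight $3/2$, and $L^F$ has central charge $3/2$. The level two Gram determinant for these values is $24\cdot\frac{27}4-9^2\neq 0$. Hence neither $\partial^2G$ nor $TG$ occurs in $b$, and $b^{[0]}=0$. It follows that
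\begin{equation}\label{eq:b1}
b_1^{[0]}=b_2^{[0]}=b_3^{[0]}=0,\qquad r(0)=0,\qquad L_1^Fb^{[1]}=0 .
\end{equation}

\smallskip\noindent\emph{Step 3: $\eta(0)\neq 0$ and $b^{[1]}\neq 0$.}
Suppose that $\eta(0)=0$. Then $X=r'(0)\delta^2A$ by Lemma \ref{lem:symbol}. The body of $T$ is a multiple of $\delta^2$, so $TG$ is the only one of the six products in \eqref{eq:basis} that can occur in $b$. By Step 2, we have $b=\lambda_1\partial^2H+\lambda_2\partial U$ for some scalars $\lambda_1,\lambda_2$. Then
\[
L_1^Fb^{[1]}=(2\lambda_1-d\lambda_2)\sum_i(\partial\beta_i)\Phi^i+4(\lambda_1-d\lambda_2)\sum_i\beta_i\,\partial\Phi^i .
\]
By \eqref{eq:b1} we get $\lambda_1=\lambda_2=0$, which contradicts $b\neq 0$. Thus $\eta(0)\neq 0$. So $b_2=\eta(0)H$ has a nonzero component of degree one, and \eqref{eq:bi} shows that $b^{[1]}\neq 0$.

This argument applies to every nonzero solution of \eqref{eq:xi} over $\RR(\kappa)$. The coefficient $\eta$ is linear in $\xi$, so the solutions form a line over $\RR(\kappa)$. The same then holds for almost all values of $\kappa$.

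\smallskip\noindent\emph{Step 4: the sign.}
Let $v$ denote the vector $b^{[1]}$ of Step 3, regarded as a fixed vector of the Fock space. By Wick's theorem, $B$ pairs two Fock monomials only if they contain the same number $j$ of bosons. On such monomials $B=\kappa^jB_j$, with $B_j$ independent of $\kappa$. By Step 2, the part of $\xi$ with no bosons is $O(\kappa)$, and the part with one boson is $v+O(\kappa)$. Therefore
\[
B(\xi,\xi)=\kappa B_1(v,v)+O(\kappa^2).
\]

Each basis vector that occurs in $b$ is an iterated product of $G$ and $H$ and their derivatives, and it involves $H$ at least once. Its component of degree one is zero if $H$ occurs more than once. Otherwise that component is obtained by replacing each $G$ with $\Omega$. Both $\Omega$ and $\sum_i\beta_i\Phi^i$ are invariant under the diagonal action of $\mathrm{SO}(\fh_0)$ on bosons and fermions, so $v$ is invariant too. Since $v$ is linear in the bosons and odd in the fermions, it is also fixed by $-1$. Hence $v$ is $\mathrm O(\fh_0)$-invariant.

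The real span of $\gamma_1,\gamma_2,i\delta$ is a positive definite real form of $\fh_0$. Its conjugation $\sigma'$ differs from $\sigma$ by the reflection in $\delta$, so $\sigma'(v)=\sigma(v)=v$. At $\kappa=-1$, the algebra $\cH^{\kappa}(\fh_0)\otimes F(\fh_0)$ is unitary for the product of $\sigma'$ and the parity involution. For this involution $g(v)=-v$. Lemma \ref{lem:pos} at $\kappa=-1$ gives $0<B(-v,v)=B_1(v,v)$, as required.
\end{proof}

\subsection{Automorphisms}

\begin{prop}\label{prop:aut}
For almost all $\kappa$, there is no automorphism $\theta$ of $\cW_\kappa$ with $\theta(L)=L$, $\theta(G)=G$ and $\theta(\xi)=-\xi$.
\end{prop}

\begin{proof}
We may assume that $\cW^\kappa$ and $\cW_\kappa$ agree in weights at most $10$, and that $\xi,\eta,r,r',r''$ are regular at $\kappa$ with $\eta\neq 0$. Rescale $\xi$ so that $\eta=1$, and put
\[
W^4=G_{(0)}\xi,\qquad W^6=\xi_{(0)}\xi,\qquad z=4e_2-e_1^2 .
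\]
By \eqref{eq:bracket}, the symbols of $W^4$ and $W^6$ are
\[
A\cdot X+\Omega_{X+yA}\qquad\text{and}\qquad X\cdot X+\Omega_{2yX}.
\]
For $v\in\cW^\kappa$, let $\chi(v)$ be the body of $v$ evaluated at $\delta=0$. By Lemma \ref{lem:symbol}, \eqref{eq:dots} and \eqref{eq:delta0},
\[
\chi(L)=\frac{e_1}{2\kappa},\qquad\chi(W^4)=\frac z2,\qquad\chi(W^6)=24e_3+(r-1)e_1z .
\]

Let $R$ be the quotient of $\cW^\kappa/C_2(\cW^\kappa)$ by the ideal generated by $T$ and all odd elements. By (W1), it is a polynomial ring on generators of weights $2,4,6$. The map $\chi$ induces a homomorphism on $R$ whose image contains $\CC[e_1,e_2,e_3]$. Comparing graded dimensions, we see that $\chi$ identifies $R$ with $\CC[e_1,e_2,e_3]$.

Suppose that $\theta$ exists. It fixes $T$, so it acts on $R$ in weights at most $10$. There it agrees with the ring automorphism that fixes $e_1$ and $\chi(W^6)$ and sends $z$ to $-z$. Both $W^6_{(1)}W^6$ and $W^4_{(1)}W^4$ are fixed by $\theta$, and they have weights $10$ and $6$. We compute their images with Lemma \ref{lem:one}. The bodies of $W^4$ and $W^6$ are even in $\delta$, so derivatives with respect to $\delta$ do not contribute.

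First we work modulo $e_1$. Then $y|_{\delta=0}\equiv 0$ and $z\equiv 4e_2$, and $\theta$ fixes $e_3$. By \eqref{eq:grad},
\[
\chi\big(W^6_{(1)}W^6\big)\equiv\kappa\big(576\,\langle e_3,e_3\rangle+48(r-1)z\,\langle e_1,e_3\rangle\big)\equiv 576\,\kappa r\,ze_3 .
\]
The right side changes sign under $\theta$, so $r=0$. Then $y$ vanishes at $\delta=0$, and \eqref{eq:grad} gives
\[
\chi\big(W^4_{(1)}W^4\big)=\frac\kappa4\langle z,z\rangle-d\,\chi(W^6)=(2\kappa-d)\,\chi(W^6)-2\kappa\,e_1z .
\]
Since $\kappa\neq 0$, this is not fixed by $\theta$. This contradiction proves the proposition, and completes the proof of Theorem \ref{thm:F4}.
\end{proof}

\appendix

\section{Polynomial identities for $F(4)$}\label{app}

For $F(4)$ we have $A=(-2\beta_1,\beta_2,0)$ and
\[
X\cdot X=(X_2+X_3)^2+\tfrac12(X_3+X_1)^2-\tfrac13(X_1+X_2)^2 .
\]
Substituting $2\beta_1=\delta+\gamma_2-\gamma_1$ and $2\beta_2=\delta-\gamma_2+\gamma_1$ gives
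\begin{equation}\label{eq:dots}
K\cdot K=\gamma_1^2+\tfrac12\gamma_2^2-\tfrac13\delta^2,\qquad A\cdot K=\tfrac12(\gamma_1^2-\gamma_2^2)+\tfrac16\delta^2,\qquad A\cdot A=\tfrac23\delta^2 .
\end{equation}
The symbol of $U$ is
\begin{equation}\label{eq:U}
\{\Omega_A,\Phi_K\}=-\beta_2\beta_3\,\Phi_1-2\beta_3\beta_1\,\Phi_2+3\beta_1\beta_2\,\Phi_3=3\Phi_N ,
\end{equation}
as one sees by bracketing with each $\Phi_i$. Thus $N$ is a multiple of the cross product of $A$ and $K$, and
\[
N\cdot A=N\cdot K=0,\qquad N\cdot N=\tfrac16\big((A\cdot K)^2-(A\cdot A)(K\cdot K)\big)\neq 0 .
\]
In particular $A,K,N$ are linearly independent. Moreover, for $X$ as in Lemma \ref{lem:symbol}, both $A\cdot X$ and $X\cdot X$ are polynomials in $u^2,\gamma_1^2,\gamma_2^2,\delta^2$.

At $\delta=0$, these formulas give
\begin{align*}
A\cdot X^*&=\tfrac12(u^2-\gamma_1^2)(\gamma_1^2-\gamma_2^2),\\
X^*\cdot X^*&=(u^2-\gamma_1^2)^2\big(\gamma_1^2+\tfrac12\gamma_2^2\big)+(u^2-\gamma_1^2)\gamma_2^2(\gamma_1^2-\gamma_2^2)+\tfrac32u^2(\gamma_1^2-\gamma_2^2)^2 .
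\end{align*}
Put $\mathsf a=\ep_3^2$, $\mathsf b=\ep_1^2+\ep_2^2$ and $\mathsf c=\ep_1^2\ep_2^2$. Then $u^2+\gamma_2^2=2\mathsf b$ and $u^2\gamma_2^2=\mathsf b^2-4\mathsf c$, and the two expressions become
\[
\tfrac12\big(4\mathsf c-(\mathsf a-\mathsf b)^2\big)\qquad\text{and}\qquad\mathsf a^3-\mathsf a^2\mathsf b-\mathsf a\mathsf b^2+\mathsf b^3+20\,\mathsf a\mathsf c-4\,\mathsf b\mathsf c .
\]
Since $e_1=\mathsf a+\mathsf b$, $e_2=\mathsf a\mathsf b+\mathsf c$ and $e_3=\mathsf a\mathsf c$, we obtain, with $z=4e_2-e_1^2$,
\begin{equation}\label{eq:delta0}
A\cdot X^*\big|_{\delta=0}=\tfrac12z,\qquad X^*\cdot X^*\big|_{\delta=0}=24e_3-e_1z .
\end{equation}

Finally, on polynomials in $\ep_1,\ep_2,\ep_3$ we have $\langle h,h'\rangle=\sum_j\partial_{\ep_j}h\,\partial_{\ep_j}h'$. Hence $\langle e_1,e_j\rangle=4je_j$ and $\langle e_2,e_2\rangle=4e_1e_2+12e_3$, and
\begin{equation}\label{eq:grad}
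\langle e_1,e_1\rangle=4e_1,\quad\langle e_1,e_3\rangle=12e_3,\quad\langle e_3,e_3\rangle=4e_2e_3,\quad\langle z,z\rangle=192e_3-16e_1z .
\end{equation}

\end{document}
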